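# The complete spectrum of RSOS models with open boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inversion identities for the double-row transfer matrix of the restricted solid-on-solid (RSOS) model have more solutions than the model has states. We determine which of them are eigenvalues. For the critical and the elliptic models, with any boundary heights and any inhomogeneities, the eigenvalues are exactly the solutions of a Wronskian equation, provided that the sum and the difference of the two boundary fields avoid a discrete set. Under explicit non-resonance conditions, which admit the homogeneous model, each eigenvalue has a single eigenvector. For generic parameters the eigenvectors factorize in a basis labelled by restricted paths.

## I. Introduction

Functional equations for commuting transfer matrices give necessary conditions on their eigenvalues [1]. To solve a model one must also know which solutions occur. For the RSOS models [2,3] this is delicate, because the height restriction removes many solutions. Fusion hierarchies are known for periodic [4] and open [5] boundary conditions, and Bethe equations for the unrestricted open model were obtained in [6]. Selection rules for the open RSOS model have been based on numerically observed patterns of zeros, see e.g. [7].

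Frahm and Karaiskos [8] derived exact inversion identities for inhomogeneous face models. For the critical RSOS model with diagonal boundaries they obtained four $TQ$-equations and checked numerically, for small systems, that these reproduce the spectrum. They left open the classification of the physical solutions and the construction of eigenvectors.

More is known for vertex models. The Wronskian form of the Bethe equations [9] has been proved complete for rational spin chains [10,11]. Wronskian relations with boundary parameters appear in [12,13], and the periodic XYZ chain has recently been studied in this way [14]. At roots of unity, where the RSOS models are defined, the Bethe equations acquire continuous families of solutions [15]. For the quantum group invariant open chain a count of the admissible solutions was conjectured in [16]. We know of no proof of completeness for the open RSOS model with general boundary heights.

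In this paper we solve both problems left open in [8] for diagonal boundaries, at and off criticality, and including the non-unitary models. We show that the solutions of the Wronskian equation, for all inhomogeneities together, form one irreducible variety, a skew quantum Schubert variety [17,18]. The inversion identities then identify this variety with the spectrum, and its smoothness gives non-degeneracy. The aim of identifying the algebra of transfer matrices with the functions on a fibre of a Wronski map is taken from Mukhin, Tarasov and Varchenko [10]. Bases generated by transfer matrices are due to Maillet and Niccoli [19].

## II. Inversion identities for the RSOS model on a strip

### A. Boltzmann weights and transfer matrix

Let $r\ge3$ and $\lambda=\pi s/r$, with $s$ coprime to $r$. For $t=e^{2\pi i\tau}$, $|t|<1$, put
$$\theta(u)=\sin u\prod_{n\ge1}(1-2t^n\cos2u+t^{2n}),\qquad \theta(x;y)=\theta(x+y)\theta(x-y),\qquad [h]=\theta(h\lambda).$$
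The zeros of $\theta$ form the lattice $\Gamma=\pi\mathbb Z+\pi\tau\mathbb Z$, and $\theta(u+\pi\tau)=\mu(u)\theta(u)$ with $\mu(u)=-e^{-2iu-i\pi\tau}$. The critical model has $t=0$ and $\Gamma=\pi\mathbb Z$. We write $\Gamma_\lambda=\Gamma+\lambda\mathbb Z$.

The space of states $\mathcal H$ has a basis of paths $h=(h_0,\dots,h_L)$ with $1\le h_j\le r-1$, $|h_j-h_{j-1}|=1$, $h_0=a$ and $h_L=b$. Its dimension is $\mathcal N=(A^L)_{ab}$, where $A$ is the adjacency matrix. We assume $\mathcal N>0$, that is, $L\ge|a-b|$ and $L\equiv a+b \pmod 2$.

The face operator $R_j(u)$ changes only $h_j$. It equals $\theta(\lambda-u)$ if $h_{j-1}\ne h_{j+1}$. If $h_{j-1}=h_{j+1}=h$, it acts on $h_j=h+1,\,h-1$ as
$$R_j(u)=\frac1{[h]}\begin{pmatrix}\theta(\lambda)\theta(h\lambda+u)&\sqrt{[h-1]}\sqrt{[h+1]}\,\theta(u)\\ \sqrt{[h-1]}\sqrt{[h+1]}\,\theta(u)&\theta(\lambda)\theta(h\lambda-u)\end{pmatrix},\tag{2.1}$$
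with forbidden heights omitted. The left and right boundary fields $\xi,\eta$ enter through
$$\beta(u)=\theta(u-\xi)\theta(u+a\lambda+\xi),\qquad \bar\beta(u)=\theta(u-\eta)\theta(u+b\lambda+\eta).$$
The left boundary operator $K(u)$ is diagonal, with entry $\beta(\mp u)$ for $h_1=a\pm1$. These operators satisfy [2,3,5]
$$\begin{gathered}R_j(u)R_{j+1}(u+v)R_j(v)=R_{j+1}(v)R_j(u+v)R_{j+1}(u),\\ R_1(u-v)K(u)R_1(u+v)K(v)=K(v)R_1(u+v)K(u)R_1(u-v),\\ R_j(0)=\theta(\lambda),\qquad R_j(u)R_j(-u)=\theta(\lambda;u),\qquad K(u)K(-u)=\beta(u)\beta(-u).\end{gathered}\tag{2.2}$$

For inhomogeneities $\mathbf u=(u_1,\dots,u_L)$ define, on paths of $L+1$ steps starting at $a$,
$$Y_L(u)=R_L(u-u_L)\cdots R_1(u-u_1)\,K(u)\,R_1(u+u_1)\cdots R_L(u+u_L).$$
Up to normalization, the double-row transfer matrix of [5,8] is
$$\langle h'|\mathbf D(u)|h\rangle=\sum_{c=b\pm1}\kappa_c(u)\,\langle h',c|Y_L(u)|h,c\rangle,\qquad \kappa_{b\pm1}(u)=\frac{[b\pm1]}{[b]}\,\bar\beta(\pm(u-\lambda)).\tag{2.3}$$
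We use two known consequences of the local relations: $[\mathbf D(u),\mathbf D(v)]=0$ and $\mathbf D(\lambda-u)=\mathbf D(u)$. See Secs. 2.3 and 2.4 of [5], and [8] for the inhomogeneous case. An *eigenvalue* always means the function $\Lambda(u)$ belonging to a common eigenvector of all $\mathbf D(u)$.

### B. Analytical properties and inversion identities

Let $\Theta_n$ be the span of the products $\prod_{j=1}^n\theta(u-y_j)\theta(u+y_j-\lambda)$. It is the space of binary forms of degree $n$ in a basis of $\Theta_1$, and has dimension $n+1$. For $t\neq0$ it consists of the entire, $\pi$-periodic functions with $q(\lambda-u)=q(u)$ and multiplier $\mu(u-\lambda/2)^{2n}$ under $u\to u+\pi\tau$. For $t=0$ it consists of the polynomials of degree at most $n$ in $\cos(2u-\lambda)$. Let $\Theta_n'$ be the space of the even functions $q(u+\lambda/2)$, $q\in\Theta_n$.

For a sign $\epsilon$ put
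$$f(u)=\prod_{k=1}^L\theta(u;u_k)\in\Theta'_L,\qquad g(u)=\beta(u)\bar\beta(\epsilon u),\qquad \alpha(u)=g(u)f(u-\lambda)\frac{\theta(2u-2\lambda)}{\theta(2u-\lambda)}.$$
The first two relations in (2.2) give
$$R_k(u_k-u_{k+1})\,\mathbf D=\mathbf D|_{u_k\leftrightarrow u_{k+1}}\,R_k(u_k-u_{k+1}),\qquad K(-u_1)\,\mathbf D=\mathbf D|_{u_1\to-u_1}\,K(-u_1).\tag{2.4}$$

The remaining statements of this section are verified in Appendix A. The entries of $\mathbf D(u)$ lie in $\Theta_{L+2}$ and are $\pi$-periodic in each $u_k$. For $t\ne0$, with $G_j=\exp\big(i\lambda(h_j^2-h_{j-1}^2)/2\big)$,
$$\mathbf D|_{u_L\to u_L+\pi\tau}=\mu(u_L)^2\,G_L\mathbf DG_L^{-1}.\tag{2.5}$$
Again for $t\neq0$, every eigenvalue satisfies
$$\Lambda(u_k)\Lambda(-u_k)=\alpha(u_k)\alpha(-u_k)\quad(1\le k\le L),\qquad \Lambda(\omega)=c_\omega f(\omega-\lambda)\quad\Big(\omega=0,\frac\pi2,\frac{\pi\tau}2\Big),\tag{2.6}$$
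where the $c_\omega$ depend neither on $\mathbf u$ nor on the eigenvalue. The first $L$ equations are the inversion identities of [8].

The system (2.6) consists of $L+3$ equations on a space of dimension $L+3$. We call a solution *regular* if the linearized system has only the zero solution.

For $L=0$ one has, with $\epsilon=-1$,
$$\mathbf D(u)=\alpha(u)+\alpha(\lambda-u).\tag{2.7}$$

### C. Absorbing a column into the boundary

A column with a special inhomogeneity can be merged with the boundary, as in the construction of boundary weights in [20]. Let $2\xi\notin\Gamma$ and $u_1=\xi$. Then $\mathbf D(u)$ is block triangular with respect to $h_1=a\pm1$, with diagonal blocks
$$\sigma_\pm(u)\,\mathbf D^\pm(u),\qquad \sigma_\pm(u)=\theta(u\pm\xi)\,\theta(u\mp\xi-\lambda)\in\Theta_1.\tag{2.8}$$
Here $\mathbf D^\pm$ is the transfer matrix with inhomogeneities $u_2,\dots,u_L$, left height $a\pm1$ and left field $\xi\mp\lambda$. Its left boundary function is
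$$\beta^\pm(u)=\theta(u-\xi\pm\lambda)\,\theta(u+a\lambda+\xi).$$
A block which contains no path is omitted.

## III. Solution of the spectral problem

### A. The Wronskian equation

From now on we assume
$$\xi+\eta\notin\Gamma_\lambda,\qquad\xi-\eta\notin\Gamma_\lambda.\tag{3.1}$$
We call $(q,\tilde q)$ an *admissible pair* if, for a sign $\epsilon$ and an integer $0\le M\le L$,
$$q\in\Theta_M,\qquad\tilde q\in\Theta_{L-M},\qquad M\equiv\tfrac12(L-a-\epsilon b)\pmod r.\tag{3.2}$$
The pair is *principal* if $\epsilon=-1$ and $M=(L-a+b)/2$. Define
$$\begin{aligned}W(u)&=g(u)\,q(u+\lambda)\tilde q(u)-g(-u)\,q(u)\tilde q(u+\lambda),\\ N(u)&=g(u)g(u-\lambda)\,q(u+\lambda)\tilde q(u-\lambda)-g(-u)g(\lambda-u)\,q(u-\lambda)\tilde q(u+\lambda).\end{aligned}$$

**Theorem 1.** *Let the inhomogeneities be arbitrary. A function $\Lambda$ is an eigenvalue of $\mathbf D(u)$ if and only if there is an admissible pair with*
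$$W(u)=\theta(2u)f(u),\qquad N(u)=\theta(2u-\lambda)\Lambda(u).\tag{3.3}$$
*For generic $\mathbf u$ there are exactly $\mathcal N$ such functions, and all come from principal pairs.*

To connect this with the Bethe ansatz, we note two identities which follow by expanding both sides:
$$N(u)q(u)=g(u)W(u-\lambda)\,q(u+\lambda)+g(\lambda-u)W(u)\,q(u-\lambda),\tag{3.4}$$
$$N(u)N(u+\lambda)-g(u)g(-u)W(u-\lambda)W(u+\lambda)=W(u)\big(X(u)-X(-u)\big).\tag{3.5}$$
Here $X(u)=g(u+\lambda)g(u)g(u-\lambda)q(u+2\lambda)\tilde q(u-\lambda)$. Under (3.3), the first identity becomes
$$\Lambda(u)q(u)=\alpha(u)q(u+\lambda)+\alpha(\lambda-u)q(u-\lambda).\tag{3.6}$$
The function $\tilde q$ solves the same equation with $g(u)$ replaced by $g(-u)$. For $t=0$ these are the $TQ$-equations of [8] with signs $(+,\epsilon)$ and $(-,-\epsilon)$. The selection rule is thus that two equations with opposite signs have solutions of complementary degrees, related by (3.3).

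We call $\mathbf u$ *non-resonant* if
$$\theta(\lambda;u_k\pm u_l)\ne0\quad(k\ne l),\qquad\beta(\pm u_k)\,\bar\beta(\pm u_k)\ne0 .\tag{3.7}$$

**Theorem 2.** *Let $\mathbf u$ be non-resonant, and suppose that $2u_k\in\Gamma$ only if $u_k\in\Gamma$. Then each eigenvalue has exactly one eigenvector, up to a factor, and the unital algebra generated by the $\mathbf D(u)$ has dimension $\mathcal N$.*

*If moreover $\lambda=\pi/r$, the parameters $t,\xi,\eta$ are real and the $u_k$ are imaginary, then there are exactly $\mathcal N$ distinct eigenvalues.*

For the homogeneous model the conditions on $\mathbf u$ reduce to $\beta(0)\bar\beta(0)\ne0$.

**Theorem 3.** *Let $2\xi\notin\Gamma_\lambda$ and let $\mathbf u$ be generic. Choose a covector $\langle\Omega|$ which annihilates none of the $\mathcal N$ eigenvectors. Then the covectors*
$$\langle\!\langle h|=\langle\Omega|\prod_{k=1}^L\mathbf D\big((h_k-h_{k-1})u_k\big),$$
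*labelled by the restricted paths from $a$ to $b$, form a basis of $\mathcal H^*$. The eigenvector with eigenvalue $\Lambda$ is given by*
$$\langle\!\langle h|\Lambda\rangle=\prod_{k=1}^L\Lambda\big((h_k-h_{k-1})u_k\big).$$

### B. The variety of solutions

Different admissible pairs can give the same $W$ and $N$, and nonzero pairs can have $W=0$. The following result, proved in Appendix B, removes this redundancy.

**Proposition.** *There is an irreducible closed algebraic cone $\mathcal P$ of dimension $L+1$, independent of $t,\xi,\eta$. It carries linear maps $p\mapsto F_p\in\Theta'_L$ and $p\mapsto\Lambda_p\in\Theta_{L+2}$, which depend continuously on these parameters and have the following properties.*

1. *The admissible pairs map onto $\mathcal P$, with $W=\theta(2u)F_p$ and $N=\theta(2u-\lambda)\Lambda_p$. The image of the principal pairs contains a dense Zariski open set.*
2. *The map $F:\mathcal P\to\Theta'_L$ is finite, surjective and open. The map $p\mapsto(F_p,\Lambda_p)$ is injective.*
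3. *Let $U\subset\Theta_L'$ be the open set of nonzero multiples of the functions $f$ with non-resonant $\mathbf u$. Then $F^{-1}(U)$ is smooth, and $(F,\Lambda)$ embeds it as a closed submanifold of $U\times\Theta_{L+2}$.*

### C. Identification of the spectrum

We prove that for every linear functional $\ell$ on $\Theta_{L+2}$
$$\det\big(x-\ell(\mathbf D)\big)=\prod_{p\in\mathcal P,\ F_p=f}\big(x-\ell(\Lambda_p)\big),\tag{3.8}$$
where the points of the fibre are counted with multiplicity. By parts 1 and 2 of the Proposition this implies Theorem 1.

Assume first that $t\ne0$ and $2\xi\notin\Gamma_\lambda$. We use induction on $L$. Together with (3.8) we prove that, for generic $\mathbf u$, all eigenvalues are regular solutions of (2.6).

For $L=0$ the cone is a line, and (3.8) follows from (2.7) and (3.6). Regularity holds because the three points $\omega$ give three distinct roots for a binary form of degree two.

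Now let $L\ge1$. Take $u_1=\xi$ and generic $u_2,\dots,u_L$. By (2.8) the eigenvalues are $\Lambda=\sigma_\pm\Lambda^\pm$, where $\Lambda^\pm$ is an eigenvalue of $\mathbf D^\pm$.

*(i) These eigenvalues come from $\mathcal P$.* By induction $\Lambda^\pm$ comes from an admissible pair $(q^\pm,\tilde q^\pm)$ of the narrower model. The pairs $(\sigma_-q^+,\tilde q^+)$ and $(q^-,\sigma_+\tilde q^-)$ satisfy (3.2). Substitution gives $W=\theta(u;\xi)W^\pm$ and $N=\sigma_\pm N^\pm$, which is (3.3).

*(ii) They are distinct.* We claim that
$$\Lambda^\pm(\pm\xi)\neq0.\tag{3.9}$$
Since $\beta^\pm(\xi\mp\lambda)=0$, only one term of $N^\pm(\pm\xi)$ survives. Its left boundary factor is $\beta^\pm(-\xi)\beta^\pm(\pm\lambda-\xi)$, which equals
$$\theta(2\xi\mp\lambda)\,\theta(2\xi\mp2\lambda)\,[a]\,[a\pm1]\ne0 .$$
Its right boundary factor is nonzero by (3.1). Hence $p\mapsto\Lambda_p(\pm\xi)$ does not vanish identically on the irreducible cone of the narrower model. Its zero set has smaller dimension and misses the generic fibre of $F$. This proves (3.9).

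The eigenvalues of one block are distinct by induction. Those of different blocks are distinct because $\sigma_\pm\Lambda^\pm$ vanishes at $\mp\xi$ but not at $\pm\xi$.

*(iii) They are regular.* Let $\delta\Lambda$ solve the linearization of (2.6) at $\sigma_\pm\Lambda^\pm$. By (3.9) the equation with $k=1$ reads $\delta\Lambda(\mp\xi)=0$. Therefore $\delta\Lambda=\sigma_\pm\,\delta\Lambda^\pm$ with $\delta\Lambda^\pm\in\Theta_{L+1}$. The factor $\sigma_\pm$ is nonzero at the points $\omega$, and at $u_k$ and $-u_k$ for $k\ge2$. The other equations are thus the linearized system of the narrower model, so $\delta\Lambda^\pm=0$.

*(iv) The $\Lambda_p$ solve (2.6).* Let $F_p=f$, with $\mathbf u$ near the chosen point. Equation (3.5) at $u=u_k$ gives the inversion identities.

For a principal pair, $W(\omega)=0$, and $q(\omega+\lambda)=q(-\omega)$ is a fixed multiple of $q(\omega)$. So (3.4) gives $\Lambda_p(\omega)=c'_\omega F_p(\omega-\lambda)$, with a constant $c'_\omega$, on a dense subset of $\mathcal P$ and hence on all of it. At the points found in (i) we have $f(\omega-\lambda)\ne0$, so $c'_\omega=c_\omega$.

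*(v) Continuation.* Vary all the $u_k$ in a small neighbourhood of the chosen point. By (iii) and the implicit function theorem, (2.6) has exactly one solution near each of the $\mathcal N$ functions $\sigma_\pm\Lambda^\pm$, and it is regular. This solution is an eigenvalue, because eigenvalues are continuous. It is also of the form $\Lambda_p$ with $F_p=f$, by (i), (iv) and the openness of $F$. In this neighbourhood the left side of (3.8) therefore divides the right side.

By (2.4) and (2.5), the coefficient of $x^{\mathcal N-j}$ on the left is symmetric in the $u_k$ and lies in $\Theta'_j$ as a function of each. By the fundamental theorem on symmetric functions it is a homogeneous polynomial of degree $j$ in $f\in\Theta'_L$.

The right side is a norm for the finite map $F$, so it too is a polynomial in $(x,f,\ell)$, homogeneous in $(x,f)$. It is irreducible, because $\mathcal P$ is irreducible and, by injectivity, its roots in $x$ are generically simple. Both sides are monic in $x$ of positive degree, so they are equal.

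Finally, the Jacobian of (2.6), multiplied over all eigenvalues, is an analytic function of $\mathbf u$. By (iii) it is not identically zero. This completes the induction.

It remains to admit $t=0$ and $2\xi\in\Gamma_\lambda$. As long as (3.1) holds, $F$ is a continuous family of finite linear projections of the fixed cone $\mathcal P$. Its fibres, counted with multiplicity, vary continuously. So (3.8) extends to these values, and Theorem 1 is proved.

### D. Non-degeneracy and the homogeneous limit

Let $\mathbf u^0$ satisfy the hypotheses of Theorem 2. We first show that near $\mathbf u^0$ the transfer matrix is conjugate to a holomorphic function of $f$.

By (3.7) the intertwiners in (2.4) are invertible. Using also (2.5), we may assume that $\mathbf u^0$ consists of a block of zeros, possibly empty, followed by blocks of equal entries, where different blocks are inequivalent modulo $\Gamma$ and sign. The stabilizer $\mathcal G$ of $\mathbf u^0$ among signed permutations is generated by the adjacent transpositions within blocks, together with $u_1\to-u_1$ if $u_1^0=0$.

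Assign to these generators the matrices
$$\frac{R_k(u_k-u_{k+1})}{\theta(\lambda-u_k+u_{k+1})},\qquad\frac{K(-u_1)}{\beta(-u_1)} .$$
They equal $1$ at $\mathbf u^0$, and (2.2) gives the Coxeter relations for them. They therefore extend to matrices $Z_\nu(\mathbf u)$, $\nu\in\mathcal G$, with
$$Z_{\nu\nu'}(\mathbf u)=Z_\nu(\nu'\mathbf u)Z_{\nu'}(\mathbf u).$$
The average $Z=|\mathcal G|^{-1}\sum_\nu Z_\nu$ satisfies $Z(\mathbf u^0)=1$ and $Z(\nu\mathbf u)Z_\nu(\mathbf u)=Z(\mathbf u)$. By (2.4), $\tilde{\mathbf D}=Z\mathbf DZ^{-1}$ is $\mathcal G$-invariant.

The $\mathcal G$-invariant germs at $\mathbf u^0$ are the germs of functions of the unordered roots of the binary form $f$. They form the analytic local ring $\mathcal O$ of the projective space $\mathbb P(\Theta'_L)$, which is regular of dimension $L$.

Let $\mathcal O'$ be the ring of germs on $\mathbb P(\mathcal P)$ along the fibre over this point. By part 3 of the Proposition it is a product of regular local rings of dimension $L$. It is generated over $\mathcal O$ by the coordinates of $\Lambda_p$, with $p$ normalized by $F_p=f$.

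Every relation among these generators holds for $\tilde{\mathbf D}$. Indeed, for generic $f$ this family is diagonalizable with eigenvalues $\Lambda_p$, by Theorem 1. Hence $\mathcal O\otimes\mathcal H$ is an $\mathcal O'$-module.

This module is free over $\mathcal O$, so it has depth $L$. By the Auslander–Buchsbaum formula, a finite module of maximal depth over a regular local ring is free [21]. Its rank over each local factor of $\mathcal O'$ is one, by (3.8). Reducing modulo the maximal ideal $\mathfrak m$ of $\mathcal O$, we obtain
$$\mathcal H\cong\mathcal O'/\mathfrak m\mathcal O',\tag{3.10}$$
where $\mathbf D(u)$ acts as multiplication by $\Lambda_p(u)$.

The algebra generated by the $\mathbf D(u)$ is thus the coordinate ring of the fibre, and has dimension $\mathcal N$. Each of its local factors is a zero-dimensional complete intersection, so it has a one-dimensional socle [21]. These socles are the common eigenspaces.

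Under the reality conditions of Theorem 2 we have $R_j(u-u_j)^\dagger=R_j(u+u_j)$ for real $u$. Then $\mathbf D(u)$ is Hermitian, so the family is diagonalizable and has $\mathcal N$ distinct eigenvalues. This proves Theorem 2.

### E. Eigenvectors

Consider the $\mathcal N\times\mathcal N$ matrix
$$S_{\Lambda,h}=\prod_k\Lambda\big((h_k-h_{k-1})u_k\big),$$
with the eigenvalues listed with multiplicity. The entries of $S^{\mathsf T}S$ are traces of products of transfer matrices, so $(\det S)^2$ is entire in $\mathbf u$. We show by induction on $L$ that it is not identically zero. For $L=0$ it equals $1$.

Take $u_1=\xi$ and generic $u_2,\dots,u_L$. The row $\sigma_\pm\Lambda^\pm$ vanishes in all columns with $h_1=a\mp1$, since $\sigma_\pm(\mp\xi)=0$. So $S$ is block diagonal. Its blocks are the matrices of the narrower models, with rows multiplied by $\sigma_\pm(\pm\xi)\Lambda^\pm(\pm\xi)$ and columns by $\prod_{k\ge2}\sigma_\pm((h_k-h_{k-1})u_k)$. These factors are nonzero by genericity and by (3.9), whose proof applies also to $t=0$ now that Theorem 1 is known. Hence $\det S\ne0$.

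Normalize the eigenvectors by $\langle\Omega|\Lambda\rangle=1$. Then $\langle\!\langle h|\Lambda\rangle=S_{\Lambda,h}$, and Theorem 3 follows.

## IV. Discussion

We have classified the physical solutions of the inversion identities for the open RSOS model. They are the solutions of the Wronskian equation (3.3), and their number, with multiplicity, is the number of restricted paths. The result holds for every width, at and off criticality, and uses no string hypothesis.

Condition (3.1) excludes a discrete set of relative boundary fields, among them $\xi=\pm\eta$. It is no restriction if $a$ or $b$ equals $1$ or $r-1$, because the corresponding field then enters $\mathbf D(u)$ only through a scalar factor. For the excluded values one still obtains that every eigenvalue satisfies (3.6) with $\epsilon=-1$ and a nonzero $q\in\Theta_{(L-a+b)/2}$. To see this, approximate the parameters by generic ones, normalize $q$ to unit length and pass to a convergent subsequence. We have not proved a converse, or non-degeneracy, for these values.

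The non-diagonal boundaries of [8,20] arise by projection from a wider diagonal model whose additional inhomogeneities differ by multiples of $\lambda$. Theorem 1 applies to the wider model, but we have not determined which solutions survive the projection. Another open problem is the scalar product in the basis of Theorem 3, which is needed to compute matrix elements.

## Appendix A: Properties of the transfer matrix

**Inversion identities.** Weierstrass' identity reads $\theta(x_1;y)\theta(x_2;x_3)+\text{cyclic}=0$. Since $\beta(v)=\theta(v+a\lambda/2;\xi+a\lambda/2)$, it gives
$$\beta(v_1)\,\theta(v_2+v_3+a\lambda)\,\theta(v_2-v_3)+\text{cyclic}=0,\tag{A1}$$
and likewise for $\bar\beta$ and $b$. The choice $(v_1,v_2,v_3)=\pm(u-\lambda,\lambda-u,-u)$ yields the boundary crossing relation
$$\sum_c\kappa_c(u)\langle h,c|R_L(2u)|h,c\rangle=\theta(2\lambda-2u)\,\bar K(u),\tag{A2}$$
where $\bar K(u)=\bar\beta(\mp u)$ for $h_{L-1}=b\pm1$. With $R_L(0)=\theta(\lambda)$ we find
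$$\begin{aligned}\mathbf D(u_L)&=\theta(\lambda)\theta(2\lambda-2u_L)\,Y_{L-1}(u_L)\bar K(u_L),\\ \mathbf D(-u_L)&=\theta(\lambda)\theta(2\lambda+2u_L)\,\bar K(-u_L)Y_{L-1}(-u_L).\end{aligned}$$
By the last line of (2.2) their product is $\alpha(u_L)\alpha(-u_L)$. The other values of $k$ follow from (2.4).

**Quasi-periodicity.** We have $R_j(u+\pi)=-R_j(u)$, while $K$ and $\kappa_c$ are $\pi$-periodic. Comparing entries gives
$$\begin{gathered}R_j(u+\pi\tau)=\mu(u)e^{i\lambda}G_{j+1}R_j(u)G_j^{-1}=\mu(u)e^{i\lambda}G_j^{-1}R_j(u)G_{j+1},\\ K(u+\pi\tau)=\mu(u)^2e^{-i\lambda}G_1^2K(u),\qquad\kappa_c(u+\pi\tau)=\mu(u)^2e^{5i\lambda}G_{L+1}^{-2}\kappa_c(u).\end{gathered}\tag{A3}$$
In $Y_L$ use the first form to the left of $K$ and the second to the right. The $G_j$ cancel in (2.3), leaving the multiplier $\mu(u-\lambda/2)^{2L+4}$. With crossing symmetry this shows that the entries of $\mathbf D$ lie in $\Theta_{L+2}$. The case $t=0$ is a limit. Applying (A3) to the two factors $R_L$ alone gives (2.5).

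**Special values.** For $\omega=0,\pi/2$ the operator $K(\omega)$ is a scalar. Unitarity then reduces $Y_L(\omega)$ to a constant times $f(\omega-\lambda)$.

For $\omega=\pi\tau/2$ we have $\beta(\omega)=e^{-2ia\lambda}\beta(-\omega)$, so $K(\omega)$ is a multiple of $G_1$. Express $R_j(u_j+\omega)$ through $R_j(u_j-\omega)$ by the second form in (A3). Unitarity gives
$$Y_L(\omega)=\text{const}\cdot G_{L+1}\prod_j\mu(u_j-\omega)\,\theta(\lambda;\omega-u_j)=\text{const}'\cdot G_{L+1}\,f(\omega-\lambda).$$
This completes the proof of (2.6).

**Width zero.** In $\theta(2u-\lambda)\big(\alpha(u)+\alpha(\lambda-u)\big)$ eliminate $\bar\beta(-u)$ by (A1) with arguments $(u-\lambda,\lambda-u,-u)$. The coefficient of $\bar\beta(\lambda-u)$ then agrees with that in $\theta(2u-\lambda)\mathbf D(u)$. The coefficients of $\bar\beta(u-\lambda)$ agree by (A1) for $\beta$ with arguments $(u,-u,\lambda-u)$. This proves (2.7).

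**Absorbing a column.** Let $u_1=\xi$. The operator $K(\xi)$ is a nonzero multiple of the projector on $h_1=a+1$. By the reflection equation with $v=\xi$, its image is invariant under $Y_1(u)$.

The diagonal entry of $Y_1(u)$ for $(h_1,h_2)=(a\pm1,a\pm2)$ is
$$\theta(\lambda-u;\xi)\,\beta(\mp u)=\sigma_\pm(u)\beta^\pm(\mp u).$$
For $(h_1,h_2)=(a\pm1,a)$ it is, with $v=u\mp\xi$,
$$\theta(u\pm\xi)\,\theta\big(u\pm(a\lambda+\xi)\big)\,\frac{\theta(\lambda)^2\theta(v;a\lambda)+[a-1][a+1]\,\theta(v)^2}{[a]^2}.$$
By Weierstrass' identity the fraction equals $\theta(v;\lambda)$, so the entry is $\sigma_\pm(u)\beta^\pm(\pm u)$. The diagonal blocks of $Y_1$ are thus $\sigma_\pm$ times the boundary operators of the narrower models. The $R_j$ with $j\ge2$ preserve $h_1$, and (2.8) follows.

## Appendix B: Proof of the Proposition

### 1. Construction

For $t\ne0$, the congruence (3.2) gives both terms of $W$ the multiplier $\mu(u)^{2L+4}$. Since $W$ is odd, it vanishes at the half periods, and so $W/\theta(2u)\in\Theta'_L$. Likewise $N$ has the multiplier $\mu(u-\lambda/2)^{2L+8}$ and is odd under $u\to\lambda-u$, so $N/\theta(2u-\lambda)\in\Theta_{L+2}$. The case $t=0$ is a limit.

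We use the elliptic analogue of the monomial basis [22]. Put
$$\gamma_n(u)=\prod_{j=1}^n\theta(u-\xi-j\lambda)\,\theta(u+\xi+(j-1)\lambda),$$
and extend this to all integers by $\gamma_{n+r}=\gamma_r\gamma_n$. Define $\bar\gamma_n$ in the same way with $\eta$. Telescoping shows that $\gamma_r$ and $\bar\gamma_r$ are $\lambda$-periodic, and that
$$\frac{\gamma_a(u+\lambda)}{\gamma_a(u)}=\frac{\beta(u)}{\beta(-u)},\qquad\frac{\bar\gamma_b(u+\lambda)}{\bar\gamma_b(u)}=\frac{\bar\beta(u)}{\bar\beta(-u)}.\tag{B1}$$
Set
$$d=\tfrac12(L+a+b),\qquad e_n=\gamma_n\bar\gamma_{d-n},\qquad w=\gamma_r/\bar\gamma_r,\qquad\text{so that}\quad e_{n+r}=we_n .$$

By (3.1) the forms $\gamma_r$ and $\bar\gamma_r$ are coprime. At $\xi+(n+1)\lambda$, every $e_m$ with $m>n$ therefore has a higher order of vanishing than $e_n$. So the $e_n$ are linearly independent, and
$$E[n,m]:=\operatorname{span}(e_n,\dots,e_m)=\gamma_n\bar\gamma_{d-m}\Theta_{m-n}.$$

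The span $E$ of all $e_n$ is a free module of rank $r$ over $\mathbb C[w,w^{-1}]$. Exterior products are taken over this ring. The $e_n\wedge e_m$ with $0<m-n<r$ form a $\mathbb C$-basis of $\bigwedge^2E$, and we call such $(n,m)$ *standard*. The *order* and the *degree* of $Q\in E$ are the least and the greatest index occurring in it.

To an admissible pair we assign $n_1=L-M$, $n_2=M+a$ and
$$p=Q_1\wedge Q_2,\qquad Q_1=\bar\gamma_{d-n_1}\tilde q\in E[0,n_1],\qquad Q_2=\gamma_a\bar\gamma_{d-n_2}\,q\in E[a,n_2].$$
Condition (3.2) says that $(n_1,n_2)$ equals $(d-b+kr,\,d-kr)$ for $\epsilon=-1$, or $(d+kr,\,d-b-kr)$ for $\epsilon=1$, with $k\in\mathbb Z$. Let $\mathcal P(n_1,n_2)$ be the set of these $p$, and let $\mathcal P$ be the union of these sets. The principal pairs give $\mathcal P_0=\mathcal P(d-b,d)$.

The Casoratians $C_k(u)=Q_1(u)Q_2(u+k\lambda)-Q_1(u+k\lambda)Q_2(u)$ are $\mathbb C[w,w^{-1}]$-linear in $p$. For either sign $\epsilon$, (B1) gives
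$$C_1(u)=B(u)W(u),\qquad C_2(u-\lambda)=\frac{B(u)N(u)}{\beta(u-\lambda)\bar\beta(u-\lambda)},\qquad B(u)=\frac{\gamma_a(u)\bar\gamma_b(u)}{\beta(-u)\bar\beta(-u)}.$$
Hence $F_p=W/\theta(2u)$ and $\Lambda_p=N/\theta(2u-\lambda)$ are well-defined linear functions of $p$.

### 2. Irreducibility and dimension

Let $I$ be the span of the standard $e_n\wedge e_m$ with $(0,a)\le(n,m)\le(d-b,d)$, componentwise. These basis vectors come from principal pairs which are explicit products of theta functions. So $F$ and $\Lambda$ depend continuously on the parameters as linear maps on $I$.

We show that $\mathcal P$ is the set of decomposable elements of $I$, and that it is the closure of $\mathcal P_0$. The decomposable elements form the closed set $p\wedge p=0$, since $\mathbb C[w,w^{-1}]$ is a principal ideal domain. This set is the cone over a skew quantum Schubert variety, whose irreducibility is known [18]. We give a direct proof because we also need the list (3.2).

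*(a) $\mathcal P_0\subset I$.* Replace $(n,m)$ by $(m,n)$ if $n>m$, and by $(m-r,n+r)$ if $m-n>r$. Each move changes only the sign of $e_n\wedge e_m$ and preserves the bounds $(0,a)\le(n,m)\le(d-b,d)$. After finitely many moves the pair is standard, or the product is zero.

*(b) A decomposable $p=Q_1\wedge Q_2\neq0$ in $I$ lies in $\mathcal P$.* If the orders of $Q_1,Q_2$ are congruent modulo $r$, raise one of them by subtracting a monomial multiple of the other vector. This terminates, because the sum of the orders is at most the least index sum in $p$. Using $(Q_1,Q_2)\to(w^jQ_1,w^{-j}Q_2)$ and $(Q_1,Q_2)\to(Q_2,-Q_1)$, make the pair of orders $(n,m)$ standard. Then $e_n\wedge e_m$ is the only term of least index sum in $p$, so $(n,m)\ge(0,a)$.

If the degrees are congruent, lower one of them by $Q_1\to Q_1-cw^jQ_2$ with $j\ge0$, or by $Q_2\to Q_2-cw^jQ_1$ with $j\ge1$. These moves keep the orders. We end with degrees $(n'+kr,m'-kr)$ or $(m'+kr,n'-kr)$, where $(n',m')$ is standard. Now $e_{n'}\wedge e_{m'}$ is the only term of greatest index sum, so $(n',m')\le(d-b,d)$. Thus $p\in\mathcal P$. Only the two extreme terms of $p$ were used here.

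*(c) Each $\mathcal P(n_1,n_2)$ lies in the closure of $\mathcal P_0$.* If $n_1>n_2$, write $Q_1=Q'+Q''$ with $Q'\in E[0,n_2]$ and $Q''\in E[n_2+1,n_1]$. As $\zeta\to0$,
$$\mathcal P(n_2,n_1)\ni(Q'-\zeta^{-1}Q_2)\wedge(Q_2+\zeta Q'')=p+O(\zeta).$$
If $n_2>n_1+r$, write $Q_2=Q'+Q''$ with $Q'\in E[a,n_1+r]$ and $Q''\in E[n_1+r+1,n_2]$. Then
$$\mathcal P(n_2-r,n_1+r)\ni(Q_1+\zeta w^{-1}Q'')\wedge(Q'-\zeta^{-1}wQ_1)=p+O(\zeta).$$
The indices change by the moves of (a), which lead to $(d-b,d)$.

So $\mathcal P$ is closed and irreducible. The dense constructible subset $\mathcal P_0$ contains a Zariski open set, which proves part 1.

Counting the parameters of $\mathcal P_0$ gives $\dim\mathcal P\le L+1$. For the converse choose a path $h$ and put $k_j^\pm=(j+a\pm h_j)/2$. For $0\le j\le L$ take the closure of the set of $Q_1\wedge Q_2$ with $Q_1\in E[k_j^-,d-b]$ and $Q_2\in E[k_j^+,d]$. These irreducible cones decrease strictly, since the least index sum in the $j$-th one is $j+a$. The last one is a line. Hence $\dim\mathcal P=L+1$.

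### 3. Finiteness and injectivity

Let $z$ be the ratio of two basis elements of $\Theta_1$. Then $w$ is a rational function of $z$ of degree $r$, and its generic fibre consists of the $r$ points $z(u+j\lambda)$. So every $\lambda$-periodic rational function of $z$ lies in $\mathbb C(w)$.

If $F_p=0$ and $Q_2\ne0$, then $Q_1/Q_2$ is $\lambda$-periodic and therefore $p=0$. A linear map which vanishes on a closed cone only at the origin is finite on it. As $\mathcal P$ is irreducible of dimension $\dim\Theta'_L$, the map $F$ is also surjective and open.

For $p\ne0$, the pair $(F_p,\Lambda_p)$ determines the equation
$$C_1(u-\lambda)Q(u+\lambda)-C_2(u-\lambda)Q(u)+C_1(u)Q(u-\lambda)=0,\tag{B2}$$
which is solved by $Q_1$ and $Q_2$. Any solution in $E$ is a combination of these whose coefficients are ratios of Casoratians. The coefficients are even, $\lambda$-periodic and elliptic (rational in $e^{2iu}$ for $t=0$), so they lie in $\mathbb C(w)$. Another point with the same $(F,\Lambda)$ is thus a $\mathbb C(w)$-multiple of $p$, and equality of $F$ makes the factor $1$. This proves part 2.

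### 4. Smoothness

Let $F_p\in U$. We first draw two consequences of (3.7).

*The extreme terms of $p$ are $e_0\wedge e_a$ and $e_{d-b}\wedge e_d$.* Take $Q_1,Q_2$ as in (b). If the order of $Q_1$ is positive, both terms of $W$ contain the factor $\theta(u;\xi)$. If the order of $Q_2$ exceeds $a$, both contain $\theta(u;\xi+a\lambda)$. The quotient is still odd and divisible by $\theta(2u)$, so $F_p$ contains the same factor. This contradicts (3.7). The other end follows by exchanging the boundaries, $n\leftrightarrow d-n$.

*The element $p$ vanishes at no $w_0\in\mathbb C^*$.* Otherwise $p=(w-w_0)p'$, and $p'\in\mathcal P$ by the argument in (b). Hence
$$\bar\gamma_rF_p=(\gamma_r-w_0\bar\gamma_r)F_{p'}.$$
For $t=0$ the bracket cannot be constant, by comparison of degrees. So in all cases it has a zero $u_0$, and $F_p$ vanishes on $u_0+\lambda\mathbb Z$. Since $2\lambda\notin\Gamma$, two consecutive points among $u_0,u_0+\lambda,u_0+2\lambda$ are zeros of different factors of $f$. This again contradicts (3.7).

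Extend $E$ to a vector bundle $\mathcal E$ on the projective $w$-line, with frames $e_0,\dots,e_{r-1}$ at $0$ and $e_{d-r+1},\dots,e_d$ at $\infty$. The fibres at these two points carry the flags defined by order and by degree.

The elements of $\mathcal P$ with the two properties above form an open subset. They correspond to the rank two subbundles $V\subset\mathcal E$, with a trivialization of $\det V$, such that $V_0$ and $V_\infty$ lie in the Schubert cells through $\langle e_0,e_a\rangle$ and $\langle e_{d-b},e_d\rangle$. The converse direction is again (b).

We now apply the usual transversality argument for opposite Schubert cells. Let $\mathcal A\subset\mathcal End\,\mathcal E$ be the sheaf of endomorphisms preserving both flags. The endomorphism $e_i\mapsto w^ke_j$ belongs to $\mathcal A$ near $0$ exactly if $j+kr\ge i$, and near $\infty$ exactly if $j+kr\le i$. So $\mathcal A$ is a sum of line bundles of degree $0$ (for $i\equiv j$) and $-1$ (otherwise). In particular $H^1(\mathcal A)=0$.

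Let $\mathcal T'$ be the image of $\mathcal A$ in $\mathcal T=\mathcal Hom(V,\mathcal E/V)$. Then $H^1(\mathcal T')=0$. The Schubert cells are orbits of the stabilizers of the flags, so $\mathcal T/\mathcal T'$ is the sum of their normal spaces. It follows that $H^1(\mathcal T)=0$ and that $H^0(\mathcal T)$ maps onto these normal spaces.

The first fact implies that the space of subbundles is smooth at $V$, with tangent space $H^0(\mathcal T)$ [23]. The second says that the two Schubert conditions are transversal. Hence $\mathcal P$ is smooth at $p$.

Finally, let $\dot p$ be a tangent vector with $\dot F=\dot\Lambda=0$. Contracting $p$ with two suitable fixed covectors gives $Q_1,Q_2\in E$ which span $V$ over $\mathbb C(w)$ and depend linearly on $p$. Differentiating (B2) shows that $\dot Q_1,\dot Q_2$ solve it, so they lie in the $\mathbb C(w)$-span of $Q_1,Q_2$. Therefore $\dot p\in\mathbb C(w)\,p$, and $\dot F=0$ gives $\dot p=0$.

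Over $U$ the map $(F,\Lambda)$ is thus a proper injective immersion. This proves part 3.
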